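# The Top of the Tower for QBFs of Bounded Treewidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quantified Boolean formula (QBF) with $\ell$ quantifier blocks and primal treewidth $k$ can be evaluated in time $\mathsf{tow}(\ell,O(k))\cdot\mathrm{poly}$, where $\mathsf{tow}(\ell,x)$ is a tower of $\ell$ twos with $x$ on top. Fichte, Hecher, and Pfandler proved that the Exponential Time Hypothesis (ETH) excludes time $\mathsf{tow}(\ell,o(k))\cdot\mathrm{poly}$. We determine what belongs on top of the tower. For all $\ell\ge3$ and $\varepsilon>0$, ETH excludes time $\mathsf{tow}(\ell,k-1-\varepsilon)\cdot\mathrm{poly}$ even for 3-CNF matrices, and so does the weaker assumption $\mathrm{FPT}\ne\mathrm{W}[1]$. If ETH holds at all sufficiently large input lengths, then the optimal dependence on $k$ is $\mathsf{tow}(\ell-1,\,2^k-k/2\pm O(1))$. The matching algorithm is unconditional. We also show that the tower appears at the smallest possible width. On outerplanar primal graphs, which have treewidth at most two, evaluation is PSPACE-complete and requires a tower of height $\ell-O(1)$ unless $\mathrm P=\mathrm{NP}$.

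## 1 Introduction

Bounded treewidth makes many hard problems tractable, but at very different costs in the parameter. For deciding the validity of a QBF (QSAT), Chen [7] gave an algorithm whose cost is a tower of exponentials. Its height is the number $\ell$ of quantifier blocks, and its top is linear in the treewidth $k$; see also [5]. Pan and Vardi [19] showed that the height must grow with $\ell$. Atserias and Oliva [2] proved PSPACE-completeness for some constant pathwidth, and Lampis and Mitsou [17] proved a double-exponential lower bound for $\ell=2$. Fichte, Hecher, and Pfandler [12] then covered every $\ell$: under ETH, no algorithm runs in time $\mathsf{tow}(\ell,o(k))\cdot\mathrm{poly}$.

Later work obtained related bounds for other graph parameters [11], for backdoors [10], and for monadic second-order logic [18]. To our knowledge, the bound for primal treewidth itself has not been sharpened. It leaves two questions. First, what belongs on top of the tower? The bound still permits an algorithm with cost $\mathsf{tow}(\ell,k/100)$. Second, at which treewidth does the tower begin?

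**Contributions.** We answer both questions.

1. For $\ell\ge3$, we replace $o(k)$ by $k-1-\varepsilon$ and weaken the hypothesis (Theorem 3(a)).
2. Under an almost-everywhere form of the hypothesis, we show that the optimal dependence is
$$\mathsf{tow}\bigl(\ell-1,\;2^k-k/2\pm O(1)\bigr)$$
(Theorem 3(b) and Theorem 4). We also show that this form of the hypothesis cannot be avoided by a better reduction (Proposition 11).
3. We prove that QSAT is PSPACE-complete at treewidth two and needs a tower of height $\ell-O(1)$ there (Theorem 5). At treewidth one, clauses have at most two variables, and linear time suffices [1].

**Novel Techniques.** As in [12], we repeatedly pay one quantifier block to shrink the width exponentially. Related trades appear in [2, 10, 19]. We carry out the trade on small register programs, and we measure width in *assignments to a bag*, with one assignment per register. The overhead is then a constant number of assignments, whereas the reduction in [12] loses a constant factor in the number of variables.

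For the algorithm, the difficulty is a bag with $k+1$ variables that combines $k+1$ different separators. A counting lemma for sums of downsets shows that such a bag is only polynomially more expensive than one separator. For treewidth two, we store a number in a single Boolean wire, namely the quantifier block by which its value must be fixed.

**Connection to antichains.** Our reduction codes registers by sets of equal size. Berkowitz [3] observed that negations can be computed monotonically on such sets. Our algorithm is Chen's dynamic programming with subsumption, which solvers already use [6]; the analysis is new. Both bounds are governed by $\binom{2^k}{2^{k-1}}$, which explains the term $-k/2$. For $\ell=3$, the optimal dependence is polynomially related to the number of monotone Boolean functions of $2^k$ variables [14].

## 2 Preliminaries

**Basics.** Logarithms are binary. Let $\mathsf{tow}(0,x)=x$ and $\mathsf{tow}(i+1,x)=2^{\mathsf{tow}(i,x)}$. Let $\log^*n$ be the least $i$ with $\mathsf{tow}(i,1)\ge n$. Put
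$$\tau(k)=2^k-k/2 .$$
We use the estimate $\binom n{\lfloor n/2\rfloor}\ge 2^n/(2\sqrt n)$. A *downset over* a finite set $U$ is a family $\mathcal D$ of subsets of $U$ that is closed under taking subsets. Its *density* is $|\mathcal D|/2^{|U|}$.

A *gate* on $\{0,1\}^k$ replaces one coordinate $s_i$ by $s_i\oplus\varphi(s_j,s_{j'})$, where $j,j'\ne i$ and $\varphi$ is a Boolean function.

**Proposition 1** ([8, 20]). *For $k\ge4$, the gates generate all even permutations of $\{0,1\}^k$.*

**Quantified Boolean Formulas.** QBFs are in prenex form, and the *rank* is the number of quantifier blocks. As in [12], the matrix is in CNF if the innermost block is existential, and in DNF otherwise. Negation exchanges the two cases. The problem $\ell$-QSAT is QSAT for rank at most $\ell$. We often view evaluation as a game between players $\exists$ and $\forall$. We write $\|Q\|$ for the size of $Q$, and $\mathrm{poly}$ for a polynomial in the input size.

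**Tree Decompositions.** The *primal graph* joins two variables if they share a clause or term. The treewidth and pathwidth of a formula are those of this graph; see [9] for definitions. Width $k$ means that bags have at most $k+1$ elements. An optimal tree decomposition can be found in time $2^{O(k^3)}\cdot\mathrm{poly}$ [4].

**Computational Complexity.** We assume that an instance of SAT is a CNF formula together with a path decomposition. Let $p$ be the size of its largest bag. A single bag is allowed, in which case $p$ is the number of variables. Following the approach of [16], we base our hypotheses on this problem.

- **(H)** If SAT can be solved in time $t(p)\cdot\mathrm{poly}$, then there is $s>0$ with $t(p)\ge2^{sp}$ for infinitely many $p$.
- **(H⁺)** The same holds with "all sufficiently large $p$" in place of "infinitely many $p$".

Taking a single bag shows that ETH [13] implies (H). Likewise, (H⁺) follows from the *almost-everywhere* ETH. This states that, for some $s>0$, every algorithm for 3-SAT needs worst-case time $2^{sn}$ on $n$ variables for all sufficiently large $n$.

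## 3 Antichain-Guided Compression

### 3.1 The Reduction

A *program* has Boolean registers, including two distinct registers $\mathit{one}$ and $\mathit{out}$. Initially $\mathit{one}$ holds 1 and all others hold 0. The program is a sequence of the following instructions, where $a\ne b$:
$$\begin{aligned}
\mathsf{Or}(a,b)&:\quad a\gets a\vee b,\\
\mathsf{Clear}(a)&:\quad a\gets0,\\
\mathsf{Read}(x,a,b)&:\quad a\gets a\wedge x,\quad b\gets b\wedge\neg x .
\end{aligned}$$
Each variable $x$ is read at most once. We identify a program with the Boolean function given by the final content of $\mathit{out}$.

An *extended program* may also use $\mathsf{And}(a,b)$, which performs $a\gets a\wedge b$. It must leave $\mathit{one}$ untouched and may change $\mathit{out}$ only by $\mathsf{Or}$. In extended programs, $a\gets1$ abbreviates $\mathsf{Or}(a,\mathit{one})$.

The reduction has four parts.

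**The start part $S$.** Let $F$ be an instance of SAT. The extended program $S(F)$ has registers $\mathit{one},\mathit{out},g$ and $p$ further pairs of registers. It sweeps through the path decomposition. When a variable enters the bag, the program takes a free pair, sets both registers to 1, and reads the variable into them. The pair is freed when the variable leaves.

Each clause is handled at a bag containing its variables. The program sets $g\gets1$, conjoins to $g$ the registers holding the negations of the clause's literals, and executes $\mathsf{Or}(\mathit{out},g)$. Thus $S(F)$ has $2p+3$ registers and computes $\neg F$.

**The elimination part $E$.** For an extended program $P$, the program $E(P)$ has one more register $\mathit{tmp}$. Each $\mathsf{And}(a,b)$ is replaced by
$$\mathsf{Clear}(\mathit{tmp});\quad \mathsf{Or}(\mathit{tmp},b);\quad \mathsf{Read}(y,a,\mathit{tmp});\quad \mathsf{Or}(\mathit{out},\mathit{tmp}),$$
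where $y$ is a fresh variable.

**The compression part $C$.** Let $P$ be a program with $m$ registers, and let $n$ be least with $m\le\binom n{\lfloor n/2\rfloor}$. Give the registers $a$ of $P$ distinct *codes* $C_a\subseteq\{1,\dots,n\}$ of size $\lfloor n/2\rfloor$. The extended program $C(P)$ has registers $\mathit{one},\mathit{out},g,\bar g,d_1,\dots,d_n$. It uses two macros:

- $\mathsf{At}(r,a)$ executes $\mathsf{And}(r,d_i)$ for all $i\in C_a$.
- $\mathsf{Off}(r,a)$ executes $\mathsf{Or}(r,d_i)$ for all $i\notin C_a$.

Write $\mathit{one}_P$ and $\mathit{out}_P$ for the distinguished registers of $P$. The program $C(P)$ is given by the following table.

| In $P$ | In $C(P)$ |
|---|---|
| beginning | $d_i\gets1$ for $i\in C_{\mathit{one}_P}$ |
| $\mathsf{Or}(a,b)$ | $g\gets1$; $\bar g\gets1$; $\mathsf{Read}(y,g,\bar g)$ for a fresh $y$; $\mathsf{At}(g,b)$; $\mathsf{Off}(\bar g,b)$; $\mathsf{Or}(d_i,g)$ for $i\in C_a$; $\mathsf{And}(d_i,\bar g)$ for $i\notin C_a$ |
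| $\mathsf{Clear}(a)$ | $g\gets1$; $\mathsf{At}(g,a)$; $\mathsf{Or}(\mathit{out},g)$ |
| $\mathsf{Read}(x,a,b)$ | $g\gets1$; $\bar g\gets1$; $\mathsf{At}(g,a)$; $\mathsf{At}(\bar g,b)$; $\mathsf{Read}(x,\bar g,g)$; $\mathsf{Or}(\mathit{out},g)$; $\mathsf{Or}(\mathit{out},\bar g)$ |
| end | $\mathsf{Off}(\mathit{out},\mathit{out}_P)$ |

A *round* turns $P$ into the program $R(P)=E(C(P))$, which has $n+5$ registers.

**The translation part $T_k$.** Let $k\ge4$, and let $P$ be a program with at most $2^k-2$ registers. Add unused registers until there are $2^k$, and call two of them $o,o'$. Give the registers distinct *addresses* in $\{0,1\}^k$.

We build a CNF formula while maintaining a tuple $(s_1,\dots,s_k)$ of current variables. At the beginning, unit clauses set the tuple to the address of $\mathit{one}$. To *apply a gate*, add clauses for $s_i'=s_i\oplus\varphi(s_j,s_{j'})$, replace $s_i$ in the tuple by the fresh variable $s_i'$, and permute the addresses by the gate.

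Before $\mathsf{Or}(a,b)$ or $\mathsf{Read}(x,a,b)$, apply gates that move $b,a,o,o'$ to the addresses
$$000\cdots0,\qquad 100\cdots0,\qquad 010\cdots0,\qquad 110\cdots0,$$
respectively. Such gates exist by Proposition 1, since the even permutations act transitively on 4-tuples of distinct addresses. Breadth-first search on these tuples finds them in time $2^{O(k)}$. The instructions are translated as follows.

- $\mathsf{Clear}(a)$: add the clause that excludes the address of $a$.
- $\mathsf{Read}(x,a,b)$: add $x\vee\neg s_1\vee s_3\vee\dots\vee s_k$ and $\neg x\vee s_1\vee s_3\vee\dots\vee s_k$.
- $\mathsf{Or}(a,b)$: for a fresh $s_1'$, add $s_1\to s_1'$ and $s_1'\wedge s_j\to s_1$ for $3\le j\le k$. Then replace $s_1$ in the tuple by $s_1'$.

At the end, unit clauses set the tuple to the address of $\mathit{out}$. Finally, while some clause $l_1\vee l_2\vee D$ has more than three literals, split it into $l_1\vee l_2\vee\neg u$ and $u\vee D$ for a fresh $u$. The result is the 3-CNF formula $T_k(P)$.

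**Example 2.** For $k=4$, the translation accepts 14 registers. One round reaches this number from $\binom94=126$ registers, and two rounds reach it from $\binom{121}{60}>10^{35}$. By the results of Section 4, every CNF formula with at most $10^{34}$ variables therefore reduces to a QBF of rank four and treewidth at most four. ∎

### 3.2 The Resulting Bounds

The reduction yields our main result.

**Theorem 3 (QBF lower bound).** *Let $\ell\ge3$, and consider $\ell$-QSAT on 3-CNF matrices of treewidth $k$.*

*(a) Assume (H), which follows from ETH, or assume $\mathrm{FPT}\ne\mathrm W[1]$. Then for every $\varepsilon>0$, the problem cannot be solved in time $\mathsf{tow}(\ell,k-1-\varepsilon)\cdot\mathrm{poly}$.*

*(b) Assume (H⁺). If the problem can be solved in time $f(k)\cdot\mathrm{poly}$ with $f$ nondecreasing, then there is $c$ such that*
$$f(k)\ge\mathsf{tow}(\ell-1,\;2^k-k/2-c)$$
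*for all large $k$. For $\ell\ge4$, one can take $c=11$.*

By negation, the same holds for 3-DNF matrices. Section 5 proves that part (b) is optimal up to the constant $c$.

**Theorem 4 (QBF upper bound).** *There is an absolute constant $c$ such that, for all $\ell\ge3$, the problem $\ell$-QSAT can be solved in time $\mathsf{tow}(\ell-1,\,2^k-k/2+c)\cdot\mathrm{poly}$. Clauses and terms may have any length.*

In particular, the dependence on $k$ is $\mathsf{tow}(\ell,k)^{o(1)}$. Section 6 treats the other end of the range, where $k$ is as small as possible and $\ell$ grows.

**Theorem 5 (Treewidth two).** *There are a constant $c$ and a polynomial-time algorithm that turns any closed QBF with $n$ variables and rank $r$ into an equivalent QBF of rank at most $r+\log^*n+c$, whose matrix is in 3-CNF and has an outerplanar primal graph. Consequently, QSAT is PSPACE-complete on such formulas. Unless $\mathrm P=\mathrm{NP}$, no algorithm evaluates them in time $\mathsf{tow}(\ell-c-2,1)\cdot\mathrm{poly}$ for all ranks $\ell\ge c+2$, with a polynomial independent of $\ell$.*

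## 4 Correctness, Width and Runtime

**Correctness.** In each of the next three lemmas, $Y$ is the set of variables introduced by the construction in question.

**Lemma 6.** *Every extended program $P$ satisfies $P\equiv\forall Y.\,E(P)$.*

*Proof.* Fix the variables of $P$. If $P=0$, give each $y$ the content of $b$ at the corresponding $\mathsf{And}(a,b)$. The four replacing instructions then perform $a\gets a\wedge b$ and leave $\mathit{out}$ unchanged. So $E(P)=0$.

Conversely, suppose $E(P)=0$ under some assignment of $Y$. The register $\mathit{out}$ never decreases, so $b\wedge\neg y=0$ at every replacement. The new content of $a$ is therefore at least $a\wedge b$. All instructions are monotone in the register contents. By induction, each register holds at least as much in $E(P)$ as at the corresponding moment in $P$. Hence $P=0$. ∎

**Lemma 7.** *Every program $P$ satisfies $\neg P\equiv\forall Y.\,R(P)$.*

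*Proof.* By Lemma 6, it suffices to prove this for $C(P)$. Fix the variables of $P$ and place a token on $\mathit{one}_P$. At $\mathsf{Or}(a,b)$, a token on $b$ may move to $a$. The token is *caught* if its register is cleared or is conjoined with a false literal. By induction, a register holds 1 exactly when the token can be on it without having been caught.

We claim that throughout $C(P)$, between simulated instructions, the set $\{i:d_i=1\}$ is a code $C_c$. Regard $c$ as the position of the token. As codes have equal size, $\mathsf{At}(r,a)$ performs $r\gets r\wedge[c=a]$, and $\mathsf{Off}(r,a)$ performs $r\gets r\vee[c\ne a]$.

The simulation of $\mathsf{Or}(a,b)$ thus computes $g=y\wedge[c=b]$ and $\bar g=\neg g$. It changes the code to $C_a$ if $g=1$ and keeps it otherwise. This proves the claim and shows that the assignments of the fresh variables produce exactly the walks of the token. The other rows of the table set $\mathit{out}$ exactly when the token is caught or does not end on $\mathit{out}_P$. This happens on every walk if and only if $P=0$. ∎

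**Lemma 8.** *Let $k\ge4$, and let $P$ be a program with at most $2^k-2$ registers. Then $P\equiv\exists Y.\,T_k(P)$, and $T_k(P)$ has treewidth at most $k$. Before clauses are split, it has pathwidth at most $k$.*

*Proof.* Fix the variables of $P$. We maintain the following invariant: the clauses so far have a model in which the current tuple equals $\sigma$ if and only if the register at address $\sigma$ holds 1.

The invariant holds initially, and gates and $\mathsf{Clear}$ preserve it. The clauses for $\mathsf{Read}$ exclude the addresses of $a,o'$ if $x=0$, and those of $b,o$ if $x=1$. The clauses for $\mathsf{Or}$ allow the tuple to stay unchanged, to move from $b$ to $a$, or to move from $o$ to $o'$. Since $o$ and $o'$ always hold 0, both instructions are simulated correctly. The final unit clauses test $\mathit{out}$, and splitting preserves satisfiability.

Each step uses the current tuple and at most one other variable, and a variable that has been left behind is never used again. This gives a path decomposition of width at most $k$. Every clause has at most $k$ literals. When we split a clause, we attach a new bag, consisting of its variables and $u$, to a bag containing the clause. The new bag has at most $k+1$ elements. ∎

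**Width and Runtime.** We now count registers.

**Lemma 9 (Compression).** *Let $P$ be a program, let $x\ge4$ be real, and let $k\ge4$ be an integer.*

*(i) If $P$ has at most $4\cdot2^x$ registers, then $R(P)$ has at most $4x$.*

*(ii) If $P$ has at most $4\cdot2^{\tau(k)-10}$ registers, then $R(P)$ has at most $2^k-2$.*

*Proof.* For (i), take $n=\lfloor4x\rfloor-5$. Then $\binom n{\lfloor n/2\rfloor}\ge2^{4x-8}/\sqrt x\ge2^{x+2}$. For (ii), take $n=2^k-7$. Then $\binom n{\lfloor n/2\rfloor}\ge2^{\tau(k)-8}$. ∎

**Theorem 10 (Reduction).** *Fix $\ell\ge3$. For an instance $F$ of SAT, let $k(p)$ be the least $k\ge4$ with*
$$p\le\mathsf{tow}(\ell-2,\tau(k)-10).$$
*In polynomial time, one can construct a closed QBF of rank at most $\ell$ with a 3-CNF matrix of treewidth at most $k(p)$. For odd $\ell$, it is true exactly when $F$ is satisfiable. For even $\ell$, it is true exactly when $F$ is unsatisfiable.*

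*Proof.* Write $k=k(p)$. Let $P_0=E(S(F))$ and $P_{i+1}=R(P_i)$. By Lemma 6, the universal closure $Q_0$ of $P_0$ is true exactly when $F$ is unsatisfiable.

Suppose $Q_i=\Pi.P_i$, where the prefix $\Pi$ ends in a universal block, and let $\overline\Pi$ be the dual prefix. By Lemma 7, $Q_{i+1}=\overline\Pi\,\forall Y.P_{i+1}$ is equivalent to $\neg Q_i$. So $Q_{\ell-2}$ has $\ell-1$ blocks and the required truth value.

The program $P_0$ has $2p+4\le4\,\mathsf{tow}(\ell-2,\tau(k)-10)$ registers. Apply Lemma 9(i) to the first $\ell-3$ rounds and Lemma 9(ii) to the last. Then $P_{\ell-2}$ has at most $2^k-2$ registers, and Lemma 8 supplies the last block and the matrix.

A round multiplies the length of the program by $O(\log(p+1))$. The translation multiplies it by $2^{O(k)}$, and $2^k=O(p)$. Hence the construction takes polynomial time. ∎

**Proof of the main result.**

*Proof of Theorem 3.* (a) Suppose that such an algorithm exists. Choose $\gamma$ with $2^{-\varepsilon}<\gamma<1$, and let $k=k(p)$. For large $p$, we have
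$$2^{k-1-\varepsilon}\le\gamma\,(\tau(k-1)-10)\qquad\text{and}\qquad\mathsf{tow}(\ell-2,\tau(k-1)-10)<p .$$
By induction on $j\ge1$, we have $\mathsf{tow}(j,\gamma x)\le\mathsf{tow}(j,x)^\gamma$ for large $x$. Therefore
$$\log\mathsf{tow}(\ell,k-1-\varepsilon)=\mathsf{tow}(\ell-2,2^{k-1-\varepsilon})\le p^\gamma .$$
Theorem 10 now solves SAT in time $2^{p^\gamma}\cdot\mathrm{poly}$, contradicting (H).

For the second assumption, consider the $\mathrm W[1]$-complete problem of finding a $j$-clique in a graph with $N$ vertices. Put $L=\lceil\log N\rceil$, and use $j$ groups of $L$ variables to name the vertices of the clique. For each pair of groups and each pair of bit strings that does not name an edge, add one clause. This formula has polynomial size and $p=jL$ variables. Since $(jL)^\gamma\le L+j^{\gamma/(1-\gamma)}$, we obtain $\mathrm{FPT}=\mathrm W[1]$.

(b) Theorem 10 solves SAT in time $f(k(p))\cdot\mathrm{poly}$. Apply (H⁺) at $p_k=\lfloor\mathsf{tow}(\ell-2,\tau(k)-10)\rfloor$. It gives $f(k)\ge2^{sp_k}$ for some $s>0$ and all large $k$. For $\ell=3$, we have $sp_k\ge2^{\tau(k)-11+\log s}$. For $\ell\ge4$ and large $k$, we have $sp_k\ge\mathsf{tow}(\ell-2,\tau(k)-11)$. ∎

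**Further Consequences.** Without splitting clauses, we obtain Theorem 3 for pathwidth and general CNF matrices. Without any rounds, we obtain rank two and $2^k=O(p)$, so (H) excludes time $2^{o(2^k)}\cdot\mathrm{poly}$ for 2-QSAT. As in [12], the bounds also transfer to projected model counting: leave the outermost block free, and read off the truth value from the count.

Part (a) of Theorem 3 loses one unit of treewidth because the hard values of $p$ might lie just above the values $p_k$. The next statement shows that this loss cannot be avoided. A reduction that excluded $\mathsf{tow}(\ell,k-1)$ under (H) would itself refute (H⁺).

**Proposition 11.** *Let $\ell\ge3$. Suppose that an oracle algorithm solves SAT at total cost $2^{o(p)}\cdot\mathrm{poly}$, where an ordinary step costs 1 and an $\ell$-QSAT query $Q$ of treewidth $k$ costs $\mathsf{tow}(\ell,k-1)\cdot\|Q\|$. Then (H⁺) is false.*

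*Proof.* Let the cost be at most $2^{o(p)}\|F\|^b$, and consider $p=\mathsf{tow}(\ell-1,j)$ for large integers $j$. If $\|F\|^b\ge2^{p/2}$, the standard $2^p\cdot\mathrm{poly}$ algorithm for SAT takes polynomial time.

Otherwise, the total cost is below $2^p=\mathsf{tow}(\ell,j)$, so every query has treewidth at most $j$. Theorem 4 answers such a query in time $2^{o(p)}\cdot\mathrm{poly}(\|Q\|)$. Use the standard algorithm for all other values of $p$. The resulting algorithm has $t(p)=2^{o(p)}$ along an infinite sequence. ∎

## 5 A Matching Algorithm

**Counting Downsets.** For $N\ge1$, put $\Delta=2^N/\sqrt N$. If $N=2^k$, then $\Delta=2^{\tau(k)}$. All constants in this section are absolute. The first lemma uses a fingerprint argument in the tradition of Kleitman and Winston [15].

**Lemma 12.** *The number of downsets of density at most $\delta$ over an $N$-element set is $2^{O((\sqrt\delta+N^{-1/3})\Delta)}$.*

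*Proof.* We may assume that $N$ is large. Let $\mathcal D$ be such a downset. A *boundary edge* joins a member $A$ of $\mathcal D$ to a nonmember $A\cup\{i\}$. We have $\sum_A(N-2|A|)^2=N2^N$, summing over all sets $A$. By Cauchy–Schwarz, the number of boundary edges is
$$\sum_{A\in\mathcal D}(N-2|A|)\le2^N\sqrt{\delta N}.$$
The same identity shows that only $O(2^N/N)$ sets have size outside $[N/4,3N/4]$.

Call a nonmember $A$ *deep* if at least $N/8$ of the sets $A\setminus\{i\}$ with $i\in A$ are nonmembers, and *shallow* otherwise. Every maximal member or shallow nonmember with size in $[N/4,3N/4]$ lies on at least $N/8$ boundary edges. So there are $O(\sqrt\delta\,\Delta+2^N/N)$ maximal members and shallow nonmembers.

Select each nonmember independently with probability $8\ln N/N$. A deep set contains no selected set with probability at most $1/N$. Hence there is a family $\mathcal T$ of nonmembers such that both $|\mathcal T|$ and the number of deep sets containing no set of $\mathcal T$ are $O(2^N\log N/N)$.

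To encode $\mathcal D$, first write down $\mathcal T$. This takes $O(2^N\log^2N/N)=O(N^{-1/3}\Delta)$ bits. Then scan all sets in a fixed order of decreasing size. Skip a set if it is contained in a known member or contains a set of $\mathcal T$. Otherwise, write its membership bit. Bits are written only for maximal members, shallow nonmembers, and the deep sets counted above. ∎

The next lemma and its inductive proof are modelled on Talagrand's inequality for control by several points [21].

**Lemma 13.** *Let $\mathcal D_1,\mathcal D_2,\mathcal D_3$ be downsets over $U$ with densities $\delta_1,\delta_2,\delta_3$. If every union $A_1\cup A_2\cup A_3$ with $A_i\in\mathcal D_i$ misses at least $m$ elements of $U$, then $\delta_1\delta_2\delta_3\le2^{-m}$.*

*Proof.* We use induction on $|U|$, for all integers $m$. The case $U=\emptyset$ is immediate. Fix $u\in U$. Let $a_i\ge b_i$ be the densities over $U\setminus\{u\}$ of $\{A\in\mathcal D_i:u\notin A\}$ and $\{A\setminus\{u\}:u\in A\in\mathcal D_i\}$. Then $\delta_i=(a_i+b_i)/2$.

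Put $a=a_1a_2a_3$. By induction, $a\le2^{1-m}$, and each of $b_1a_2a_3$, $a_1b_2a_3$, $a_1a_2b_3$ is at most $2^{-m}$. If $a\le2^{-m}$, we are done. Otherwise, $x=2^{-m}/a$ lies in $[1/2,1]$ and $b_i\le xa_i$. Thus
$$\delta_1\delta_2\delta_3\le a\,(1+x)^3/8\le ax=2^{-m}.$$
The second inequality holds at $x=1/2$ and $x=1$, and hence in between by convexity. ∎

Now let $|B|=k+1$, $\Omega=\{0,1\}^B$, and $N=2^k$. For $v\in B$, let $\pi_v$ delete coordinate $v$, and let $\mathcal D_v$ be a nonempty downset over $\{0,1\}^{B\setminus\{v\}}$. The *sum* of these downsets is
$$\Sigma=\Bigl\{\,\bigcup_{v\in B}K_v\;:\;K_v\subseteq\Omega,\ \pi_v(K_v)\in\mathcal D_v\Bigr\}.$$
Lemma 12 alone bounds the number of sums by $2^{O(k\Delta)}$. We remove the factor $k$.

**Lemma 14.** *There are only $2^{O(\Delta)}$ distinct sums.*

*Proof.* (Case 1) For every integer $s\ge1$, fewer than $600s$ of the $\mathcal D_v$ have density at least $2^{-s}$. Then the $i$-th largest density is at most $2^{-\lfloor i/600\rfloor}$. By Lemma 12, we can encode all the $\mathcal D_v$ with
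$$\log (k+1)!+O(\Delta)\sum_{i=1}^{k+1}\bigl(2^{-\lfloor i/600\rfloor/2}+N^{-1/3}\bigr)=O(\Delta)$$
bits.

(Case 2) For some integer $s\ge1$, at least $600s$ of the $\mathcal D_v$ have density at least $2^{-s}$. Then $600s\le k+1$, so $24s\le N/4$. We show that every $K\in\Sigma$ has a representation with $|K_v|\le N/4$ for all $v$. The sum is then determined by the members of size at most $N/4$ of the $\mathcal D_v$. These can be described with $(k+1)2^{0.82N}=O(\Delta)$ bits.

Form $25s$ disjoint *groups* of 24 indices whose downsets have density at least $2^{-s}$. Split $\Omega$ into eight parts of size $N/4$, each within one parity class. Every $\pi_v$ is injective on every part $U$. For $v$ in a group, the downset $\{A\subseteq U:\pi_v(A)\in\mathcal D_v\}$ therefore has density at least $2^{-s}$, since intersecting a member of $\mathcal D_v$ with $\pi_v(U)$ gives another member.

In each group $\Gamma$, allot three indices to each part and apply Lemma 13. We obtain sets $L_v$ for $v\in\Gamma$ with $|L_v|\le N/4$ and $\pi_v(L_v)\in\mathcal D_v$. They cover $\Omega$ except for a set $Z_\Gamma$ of size at most $24s$.

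Take a representation $K=\bigcup_vK_v$ with pairwise disjoint $K_v$. Let $I$ initially contain all groups, and write $Z=\bigcap_{\Gamma\in I}Z_\Gamma$. While some $v\in\Gamma\in I$ has $K_v\cap Z\ne\emptyset$, mark a point of this intersection and delete $\Gamma$ from $I$.

The marked points are distinct because the $K_v$ are disjoint. They stay in $Z$ because $Z$ only grows. At each deletion, all marked points lie in $Z_\Gamma$ for the group being deleted. So there are at most $24s$ deletions, and the process ends with $I\ne\emptyset$ and $|Z|\le24s$.

Put $K_v'=K\cap L_v$ if $v$ belongs to a group in $I$, and $K'_v=K_v\cap Z$ otherwise. Sets of the first kind cover $K\setminus Z$. By the stopping condition, sets of the second kind cover $K\cap Z$. This is the required representation. ∎

**Dynamic Programming.** We can now bound the tables of the algorithm.

*Proof of Theorem 4.* After negating if necessary, the matrix is in CNF. Number the blocks from the inside, so that $V_1$ is existential and $V_2$ is universal. Compute a nice tree decomposition of width $k$ with empty root and leaf bags. Add nodes so that each clause is introduced once, at a bag containing its variables.

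*Tables.* Fix a node with bag $B$. Let $U$ be the set of variables forgotten in its subtree, and let $G$ be the set of clauses introduced there. Put $\Omega=\{0,1\}^{B\cap V_1}$. For an assignment $\alpha$ of the variables of $B\cup U$ in blocks $V_{i+1},\dots,V_\ell$, define its *$i$-type* by
$$\begin{aligned}
\mathrm{tp}_1(\alpha)&=\{\sigma\in\Omega: G[\alpha\cup\sigma]\text{ is unsatisfiable}\},\\
\mathrm{tp}_2(\alpha)&=\textstyle\bigcup_\beta\{(\beta|_B,K):K\subseteq\mathrm{tp}_1(\alpha\cup\beta)\},\\
\mathrm{tp}_i(\alpha)&=\textstyle\bigcup_\beta\{(\beta|_B,\mathrm{tp}_{i-1}(\alpha\cup\beta))\}\qquad(i\ge3).
\end{aligned}$$
Here $\beta$ ranges over the assignments of $(B\cup U)\cap V_i$, and we call $\beta|_B$ a *label*. The table of the node is $\mathrm{tp}_\ell(\emptyset)$.

At the root, call a set $K$ true if it is empty, and evaluate each higher type by applying its block's quantifier to its members. This yields the value of the QBF. The extra subsets in 2-types do no harm, because $V_2$ is universal.

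*Updates.* Tables are updated recursively.

- At a join, combine members with equal labels. At level 1, take unions.
- To introduce a clause, add to each $K$ the assignments that falsify it under the enclosing labels.
- To introduce a variable of $V_1$, replace each $K$ by the set of extensions of its members. To forget one, keep the assignments that have both extensions in $K$.
- To introduce a variable of another block, duplicate the pairs at its level and extend their labels in both ways. To forget one, delete it from the labels.

Afterwards, close the 2-types under subsets and remove duplicates. The rules follow from the definition of types, since the children of a join have disjoint sets $U$ and every level-1 operation is monotone under inclusion. An update takes time polynomial in $2^{2^{k+1}}$ and the length of the input tables.

*The number of 2-types.* We claim that each node has $2^{O(\Delta)}$ distinct 2-types, where $\Delta=2^{\tau(k)}$. Let $j=|B\cap V_1|$. If $j\le k$, a 2-type consists of at most $2^{k+1-j}$ downsets over $2^j$ points. By Lemma 12, it can be encoded with $O(2^{k-j+\tau(j)})$ bits. This is $O(\Delta)$, because $\tau(j)-j\le\tau(k)-k+1/2$.

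Let $j=k+1$, and consider a connected component of the primal graph induced on $U$. The bags meeting this component form a subtree below our node. The top bag of that subtree contains a variable of the component and all neighbors of the component in $B$. So some $v\in B$ is not a neighbor. Assign the component to such a $v$.

This partitions $G$ into the clauses over $B$ and sets $G_v$ for $v\in B$. The set $G_v$ does not mention $v$, and different sets share only variables of $B$. For fixed $\alpha$, we get
$$\mathrm{tp}_1(\alpha\cup\beta)=K_0\cup\bigcup_{v\in B}\pi_v^{-1}(J_v(\beta)).$$
Here $K_0$ depends only on the node, and the sets $J_v(\beta)$ depend on disjoint parts of $\beta$. Thus $\mathrm{tp}_2(\alpha)$ is determined by the sum of the downsets generated by the $J_v(\beta)$. Lemma 14 proves the claim.

*Runtime.* Let $M_2=2^{c_0\Delta}$ for a large constant $c_0$, and let $M_{i+1}=4^{M_i}$. By the claim and induction, $M_i$ bounds both the number of labelled $i$-types at a node and the length of each. So a table has length $O(M_{\ell-1}^2)$, and an update takes time at most $M_{\ell-1}^b$ for an absolute constant $b\ge2$.

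Choose $c_0$ so that $M_2\ge2b$. Then $M_{i+1}^b=2^{2bM_i}\le2^{M_i^b}$, and consequently
$$M_{\ell-1}^b\le\mathsf{tow}(\ell-3,M_2^b)=\mathsf{tow}(\ell-1,\tau(k)+\log(bc_0)).$$
There are polynomially many nodes, and the time for finding the decomposition is within the same bound. ∎

## 6 Compression to Treewidth Two

Repeated rounds reduce the number of registers to a constant, but a separator with two variables has only four assignments. We close this gap with one more model.

A *ladder* of height $h$ moves a token on $\{0,\dots,h\}$ by a sequence of steps of two kinds.

- $\mathsf{Down}(s)$, for $1\le s\le h$, moves a token on $s$ to $s-1$.
- $\mathsf{Up}(y,s,s')$, for $1\le s,s'<h$, moves a token on $s$ to $s+1$ if $y=1$, and a token on $s'$ to $s'+1$ if $y=0$.

All other positions are fixed, and each variable occurs in exactly one step. Under an assignment, the ladder computes a nondecreasing map $f$. It *accepts* if $f(v)>v$ for some $v$. It *rejects* if $f(v)<v$ for all $v\ge1$.

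**Lemma 15.** *There is a constant $h$ with the following property. From a program $P$ with at most 16 registers, one can construct in polynomial time a Boolean formula $D'$ and a ladder of height $h$ such that $P\equiv\forall Z.D'$, where $Z$ is the set of new variables of $D'$. The ladder accepts when $D'$ is true and rejects when $D'$ is false.*

*Proof.* Introduce a variable for the content of each register at each moment. Let $D$ be the 3-DNF formula stating that an initial value is wrong, that an update is wrong, or that the final output is 1. Then $P$ is equivalent to $D$ with these variables universally quantified. Order all variables by time. Each variable occurs in $O(1)$ terms, and the variables of a term are at distance $O(1)$.

Replace each occurrence $o$ of a literal by a fresh variable $y_o$. In the order, put these copies directly after the variable they come from. For each literal $\lambda$ over the variables of $D$, add the disjunct $\lambda\wedge\bigvee_o\neg y_o$, where $o$ ranges over the occurrences of $\lambda$. The last clause may be empty. Call the result $D'$.

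If $D$ is false, giving each copy the value of its literal falsifies $D'$. If a term of $D$ is true, then either all its copies are true or an added disjunct is true. Hence $P\equiv\forall Z.D'$.

Every literal occurs exactly once in $D'$. Every disjunct is a conjunction of at most three clauses, with the variables of each clause preceding those of the next. The *span* of a disjunct is the interval from its first to its last variable. Each variable lies in $O(1)$ spans. Greedy coloring therefore distributes the disjuncts over a constant number $r$ of *lanes*, with disjoint spans in each lane.

Let $h=4r$, and give lane $j$ the positions $4j-3,\dots,4j$. The step $\mathsf{Up}(y,s,s)$ with a dummy variable $y$ moves the token up unconditionally. So a ladder can collapse any interval to any of its points while fixing all other positions. Our ladder works as follows.

1. Collapse each lane $j$ to $4j-1$.
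2. Process the variables $y$ in order. If a disjunct in lane $j$ with $m$ clauses starts at $y$, collapse $[4j-3,4j-1]$ to $4j-m$. After doing this for all such disjuncts, execute $\mathsf{Up}(y,s_y,s_{\neg y})$. Here $s_\lambda=4j-i$ if $\lambda$ occurs in the $i$-th clause from the end of a disjunct in lane $j$.
3. Collapse each interval $[4j-4,4j-1]$ to $4j-4$.

During stage 2, a token on $4j-i$ waits for the $i$-th clause from the end of the current disjunct. It advances exactly when that clause is true. It reaches $4j$, and then stays there, exactly when some disjunct in lane $j$ is true. Thus $f$ maps all of lane $j$ to $4j$ in this case, and to $4j-4$ otherwise. ∎

**The ring.** We turn a ladder into a QBF whose free variables are those of the ladder. There are *wires* $x_0,\dots,x_L$. Gadget $i$ has input $x=x_{i-1}$, output $x'=x_i$, and its own copies of the variables $w,q,a,e,u$ that it needs.

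| Gadget | Constraints | Blocks |
|---|---|---|
| $\mathsf{Lift}(s,\lambda)$ | $x'=x\oplus e$; $\ \neg w\to(e=\lambda)$; $\ w\to\lambda$; $\ w\to(x=a)$ | $a\in A_s$, $e\in E_{s+1}$ |
| $\mathsf{Test}$ | $\neg q\to(x'=\neg x)$; $\ q\to x$ | |
| $\mathsf{Drop}(s)$ | $\neg q\to(x'=x)$; $\ \neg w\to(x=e)$; $\ q\to(u=x)$; $\ w\to(u=a)$ | $a\in A_{s+1}$, $e\in E_{s-1}$ |

The step $\mathsf{Down}(s)$ becomes $\mathsf{Drop}(s)$. The step $\mathsf{Up}(y,s,s')$ becomes the sequence $\mathsf{Lift}(s,y)$, $\mathsf{Lift}(s',\bar y)$, $\mathsf{Test}$, where $\bar y$ is a fresh variable. We close the ring with
$$\neg z\to\neg x_0,\qquad z\to(x_0=\neg x_L).$$
The prefix is
$$\exists\bar Y\ \forall z\ \exists W\ \forall A_0\,\exists E_0\cdots\forall A_{h+1}\,\exists E_{h+1}.$$
Here $\bar Y$ contains all $\bar y$, the block $W$ contains all $w$, the block $A_0$ contains all $q$, and $E_{h+1}$ contains all $u$ and all wires.

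Each constraint has at most three variables, so the matrix can be written in 3-CNF. Its primal graph is outerplanar. Indeed, it arises from the cycle of wires by repeatedly attaching a new vertex to both ends of an outer edge:

- In $\mathsf{Lift}$, attach $e$ to $xx'$, then $w$ to $xe$, then $\lambda$ to $we$, then $a$ to $xw$.
- In $\mathsf{Test}$, attach $q$ to $xx'$.
- In $\mathsf{Drop}$, attach $q$ to $xx'$, then $u$ to $xq$, then $w$ to $xu$, then $a$ to $wu$, then $e$ to $xw$.
- Finally, attach $z$ to $x_Lx_0$.

**Lemma 16.** *The ring is true when the ladder accepts, and false when the ladder rejects.*

*Proof.* Fix the free variables.

*The branch $z=0$.* We show that $\exists$ wins this branch exactly when $\bar y=\neg y$ for all $y$. If this condition holds, she sets all $w$ to 0. Starting from $x_0=0$, she gives the wires the values they would have if all $q$ were 0. She sets $e=\lambda$ in each $\mathsf{Lift}$ and $e=u=x$ in each $\mathsf{Drop}$. Each $\mathsf{Test}$ has input 1, so she wins whatever $\forall$ plays.

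Otherwise, consider the first step with $\bar y=y$. Player $\forall$ sets $q=1$ only in its $\mathsf{Test}$. If an earlier $\mathsf{Lift}$ has $w=1$, the input of the first such gadget is forced to a known constant, and $\forall$ chooses the opposite value for its $a$. If there is none, the input of the $\mathsf{Test}$ is forced to 0. In both cases $\forall$ wins.

From now on, assume $\bar y=\neg y$ for all $y$, and let $z=1$. Associate a nondecreasing map $f_i$ with gadget $i$. For $\mathsf{Drop}(s)$, it sends $s$ to $s-1$. For $\mathsf{Lift}(s,\lambda)$ with $\lambda=1$, it sends $s$ to $s+1$. In all other cases it is the identity. The composition of these maps is $f$.

Call a $\mathsf{Lift}$ *used* if its $w$ is 1. A *cut* is a used $\mathsf{Lift}$ or a gadget with $q=1$. Across any other gadget, and across the closing constraint, consecutive wires must differ by a known constant.

*Acceptance.* Suppose $f(v_0)>v_0$, and put $v_i=f_i(v_{i-1})$. We call $v_i$ the *level* of $x_i$. Player $\exists$ uses a $\mathsf{Lift}$ exactly when it raises the level. She sets $w=1$ in $\mathsf{Drop}(s)$ exactly when its input level exceeds $s$. At least one $\mathsf{Lift}$ is used, and each used one has $\lambda=1$.

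Once $A_0$ is played, the cuts divide the ring into arcs. Levels do not increase along an arc, even across the closing constraint, since $v_0<v_L$. The cut at the end of an arc makes at most one *demand* on its last wire $x$:

- A used $\mathsf{Lift}(s,\lambda)$ demands $x=a$, with $a\in A_s$.
- A $\mathsf{Drop}(s)$ with $w=1$ demands $x=a$, with $a\in A_{s+1}$.
- A $\mathsf{Test}$ demands $x=1$.

If there is no demand, $\exists$ chooses $x=0$. This determines intended values for all wires of the arc. She knows them after some block $A_t$, where $t$ is at most the level of $x$ and hence at most every level on the arc.

It remains to check that she can choose the variables $e$ in time. In an unused $\mathsf{Lift}$, she sets $e=\lambda$. If the arc begins at a used $\mathsf{Lift}(s,\lambda)$, its first wire has level $s+1\ge t$. So she can set $e=a\oplus x'$ in $E_{s+1}$.

Now consider a $\mathsf{Drop}(s)$ with $w=0$ whose input lies on the arc. If it is not a cut, its output lies on the arc and has level at most $s-1$. If it is a cut, it makes no demand and $t=0$. Either way $t\le s-1$, so she can set $e=x$ in $E_{s-1}$. Finally, she gives the wires their intended values, and sets $u=x$ if $q=1$ and $u=a$ otherwise. All constraints hold.

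*Rejection.* Suppose that $\exists$ wins, and fix her winning assignment of $W$. We show that the ladder does not reject. If no $\mathsf{Lift}$ is used, setting all $q$ to 0 forces $x_L=x_0$, which violates the closing constraint. So some $\mathsf{Lift}$ is used.

Define new levels $v_i$ by going around the ring. After a used $\mathsf{Lift}(s,\lambda)$, the level is $s+1$. After a $\mathsf{Drop}(s)$ with $w=0$, it is the minimum of $s-1$ and the previous level. Otherwise it is unchanged. In particular, $v_0=v_L$.

Suppose that all $q$ are 0 between a wire $x_i$ and the last used $\mathsf{Lift}$ before it on the ring. Then only one value of $x_i$ is compatible with the matrix once $E_{v_i}$ is played. Indeed, up to a known constant, $x_i$ equals $a\oplus e$ of that $\mathsf{Lift}$, and also $e$ of each intervening $\mathsf{Drop}$ with $w=0$. So $\forall$ can violate any demand $x_i=a$ with $a\in A_t$ and $t>v_i$.

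By considering the move that sets all $q$ to 0, we see that every used $\mathsf{Lift}(s,\lambda)$ has input level at least $s$. It also has $\lambda=1$. By considering moves that set a single $q$ to 1, we see that every $\mathsf{Drop}(s)$ with $w=1$ has input level at least $s+1$.

These facts and the definition of the levels give $v_i\le f_i(v_{i-1})$ for every gadget. By monotonicity, $v_0=v_L\le f(v_0)$. Levels do not increase from $x_0$ to the input of the first used $\mathsf{Lift}$, so $v_0\ge1$. Hence the ladder does not reject. ∎

*Proof of Theorem 5.* The input or its negation has the form $\Pi.\neg F$, where $F$ is in CNF and $\Pi$ ends in a universal block. With a single bag, $E(S(F))$ has $2n+4\le4\,\mathsf{tow}(\log^*n,4)$ registers. By Lemma 9(i), $\log^*n$ rounds leave at most 16 registers, and further rounds preserve this bound.

As in Theorem 10, each round adds one block and negates the truth value. With at most one extra round, we obtain a quantified program equivalent to the input. The rounds increase the length by a factor $(\log n)^{O(\log^*n)}=n^{o(1)}$.

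Now apply Lemma 15, replace $D'$ by the ring, and quantify the dummy variables in the block $\bar Y$. This adds a constant number of blocks and preserves the truth value by Lemma 16. This proves the first statement, and with it PSPACE-completeness.

An instance of SAT becomes a formula of rank at most $\log^*n+c+1$. Since $\mathsf{tow}(\log^*n-1,1)<n$, an algorithm with the stated running time would solve SAT in polynomial time. ∎

## 7 Conclusion

Fichte, Hecher, and Pfandler determined the height of the tower for QSAT. For every rank $\ell\ge3$, we have located its top. Under ETH, it lies between $k-1-\varepsilon$ and $k$. Under the almost-everywhere ETH, it is $\log(2^k-k/2\pm O(1))$. Up to a constant loss in height, the tower is already present at treewidth two.

We have not determined the additive constant in $2^k-k/2\pm O(1)$. For $\ell=3$, it affects the running time only polynomially; for larger ranks, its effect is greater. Our ring also leaves open whether QSAT is PSPACE-complete at pathwidth two.
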